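\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\m}{\Lambda}
\newcommand{\x}{\mathscr{X}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\D}{{\rm D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cok}{\operatorname{Cok}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\smon}{\operatorname{smon}}
\newcommand{\sepi}{\operatorname{sepi}}
\newcommand{\lra}{\longrightarrow}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[RSS equivalences via tops and socles]
{Separated monic representations: \\ RSS equivalences via tops and socles}
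\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite-dimensional algebra and $(Q,I)$ an acyclic quiver with
monomial relations. Using cotilting theory and a filtration, Zhang and Xiong
constructed a Ringel-Schmidmeier-Simson equivalence
$\smon(Q,I,\x)\cong\sepi(Q,I,\x)$ for each extension-closed subcategory $\x$ of
$A$-mod. We give a short elementary proof, valid for every additive subcategory
$\x$. The equivalence is the Nakayama functor of $kQ/I$, and it respects $\x$
because it turns the top of a projective module into the socle of an injective
module. We also obtain short proofs of their filtration theorem and of their
criterion for $\smon(Q,I,\x)$ to be Frobenius. Finally, an RSS equivalence is
shown to be unique when $\x$ is extension-closed, but not in general.
\end{abstract}

\maketitle

\section{\bf Introduction and preliminaries}

\subsection{} We fix a field $k$, a finite-dimensional $k$-algebra $A$, a finite
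acyclic quiver $Q$, and an admissible ideal $I$ of $kQ$ generated by paths. Put
$B:=kQ/I$ and $\m:=A\otimes B$, where $\otimes$ means $\otimes_k$, and put
$\D:=\Hom_k(-,k)$. Modules are finite-dimensional, and are left modules unless
we say otherwise. Subcategories are full and closed under isomorphisms. The
letter $\x$ denotes an additive subcategory of $A$-mod, not necessarily closed
under direct summands, and $\mathcal P(B)$ denotes the category of projective
$B$-modules.

\subsection{} Following the work of X.-H. Luo and P. Zhang \cite{LZ} on
Gorenstein-projective modules, P. Zhang and B.-L. Xiong \cite{ZX} attached to
$\x$ two subcategories $\smon(Q,I,\x)$ and $\sepi(Q,I,\x)$ of $\m$-mod. For
extension-closed $\x$ they proved that there is a Ringel-Schmidmeier-Simson
(RSS) equivalence
$$\D\Hom_\m(-,\D A\otimes B)\colon\ \smon(Q,I,\x)\cong\sepi(Q,I,\x)$$
(\cite[Thm.~7.2]{ZX}). Its prototype is the passage from a submodule to the
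quotient module, studied by C. M. Ringel and M. Schmidmeier \cite{RS} and by
D. Simson (see \cite[7.3]{ZX}).

The proof in \cite{ZX} describes $\smon(Q,I,A\mbox{-mod})$ as the perpendicular
category of $\D A\otimes B$, shows that this module is cotilting, and applies
theorems of Auslander-Reiten and Wakamatsu. A filtration theorem is then used to
keep track of $\x$, and this requires closure under extensions. For a chain $Q$,
that hypothesis is removed by a separate computation (\cite[Thm.~7.5]{ZX}).

\subsection{} The aim of this paper is a direct proof, for all $(Q,I)$ and all
$\x$ (Theorem \ref{rss}). We regard a $\m$-module as a $B$-module on which $A$
acts by endomorphisms. Then $\smon(Q,I,\x)$ consists of the projective
$B$-modules with top in $\x$ at each vertex, and $\sepi(Q,I,\x)$ of the
injective $B$-modules with socle in $\x$ at each vertex. The Nakayama functor of
$B$ matches these two descriptions, and the action of $A$ is carried along by
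naturality. The whole proof consists of Lemmas \ref{proj} and \ref{inj} and the
three steps in 3.1. It uses no derived functors, tilting theory, filtrations or
induction, and no result of \cite{ZX}.

The same point of view gives the filtration interpretation
\cite[Thm.~4.1]{ZX} and the Frobenius criterion \cite[Cor.~5.2]{ZX}; see Theorem
\ref{filt} and Corollary \ref{frob}. It also settles two questions left open in
\cite[7.1, 7.3]{ZX}: the two equivalences constructed there for a chain agree
(Proposition \ref{chain}), and an RSS equivalence is unique for extension-closed
$\x$, though not for all $\x$ (Section 6).

\subsection{} Several of the ideas are known. W. Hu, X.-H. Luo, B.-L. Xiong and
G. Zhou \cite[Lemma~3.2]{HLXZ} showed that a $\m$-module is monic, in the sense
of a Tor-vanishing condition, if and only if it is projective over $B$. Together
with \cite[Thm.~2.6]{ZX} this implies Lemma \ref{proj}. That lemma also follows
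from the case $A=k$, which is in \cite{LZ}, and S. Kvamme \cite[2.2]{K2} argues
in this way for $I=0$. We prove it by a few lines of calculation with a projective
cover.

Relative Nakayama functors, of which $\D B\otimes_B-$ on $\m$-modules is an
example, were developed by Kvamme \cite{K1} along with a relative Gorenstein
homological algebra. N. Gao, J. K\"ulshammer, S. Kvamme and C. Psaroudakis
\cite{GKKP} use them as generalizations of the cokernel and kernel functors of
\cite{RS}. Cotilting modules are used for RSS equivalences of bimodule
monomorphism categories in \cite{XZZ}. We need none of these theories, only two
classical properties of the Nakayama functor of $B$ (cf. \cite[III.2]{ASS}),
which we reprove. Our contribution is the observation that these two properties
give the entire theorem, including the condition on $\x$.

\subsection{} Paths are composed from right to left, and a path $p$ runs from
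$s(p)$ to $e(p)$. The trivial path at $i\in Q_0$ is $e_i$, and $J$ is the
radical of $B$. We write $S(i)$, $P(i)=Be_i$ and $I(i)=\D(e_iB)$ for the simple,
projective and injective $B$-modules at $i$.

A $\m$-module $X$ is a vector space with commuting actions of $A$ and $B$. Its
{\it branches} are the $A$-modules $X_i:=e_iX$, and a path $p$ acts as an
$A$-map $X_p\colon X_{s(p)}\to X_{e(p)}$. The top and the socle of ${}_BX$ at
$i$ are the $A$-modules
\begin{align}
\cok_i(X)&:=X_i\Big/\sum_{e(\alpha)=i}\Ima X_\alpha
 \ =\ e_i(X/JX)\ \cong\ \D S(i)\otimes_BX,\label{top}\\
\Ker_i(X)&:=\bigcap_{s(\alpha)=i}\Ker X_\alpha\ \cong\ \Hom_B(S(i),X),\label{soc}
\end{align}
where $\alpha$ runs over arrows. An empty sum is zero, and an empty intersection
is the whole branch.

We will use two formal facts. First, a $k$-linear functor on $B$-mod sends a
$\m$-module to an object with an action of $A$, since $A$ acts by
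$B$-endomorphisms; natural transformations commute with this action. Second, if
a natural transformation between additive functors on $B$-mod is bijective at
$B$ (resp. $\D B$), then it is bijective at every projective (resp. injective)
$B$-module.

\section{\bf Separated monomorphism categories and their duals}

\subsection{} For an arrow $\alpha$, let $K_\alpha$ be the set of paths
$p\notin I$ of positive length with $e(p)=s(\alpha)$ and $\alpha p\in I$.

\begin{defn}[{\cite[Def.~2.1]{ZX}}]
The category $\smon(Q,I,\x)$ consists of the $\m$-modules $X$ such that, for all
vertices $i$ and arrows $\alpha$,

{\rm (m1)} the sum $\sum_{e(\beta)=i}\Ima X_\beta$, taken over arrows $\beta$,
is direct;

{\rm (m2)} $\Ker X_\alpha=\sum_{p\in K_\alpha}\Ima X_p$;

{\rm (m3)} $\cok_i(X)\in\x$.
\end{defn}

The first two conditions do not involve $A$, so they make sense for $B$-modules.

\begin{lem}\label{proj}
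A $B$-module $X$ satisfies {\rm (m1)} and {\rm (m2)} if and only if it is
projective.
\end{lem}

\begin{proof}
The module $P(v)$ has as a basis the paths outside $I$ starting at $v$. An arrow
$\alpha$ sends a basis path $p$ either to zero or to the basis path $\alpha p$,
which determines $\alpha$ and $p$. Hence (m1) holds, and $\Ker P(v)_\alpha$ is
spanned by the basis paths $p$ lying in $K_\alpha$. As $p=pe_v\in\Ima P(v)_p$,
this gives the inclusion $\subseteq$ in (m2); the other inclusion holds in every
module. Both conditions pass to direct sums, so they hold for all projective
modules.

Conversely, suppose that $X$ satisfies (m1) and (m2). Let $\pi\colon P\to X$ be
a projective cover, with kernel $N\subseteq JP$. Take $x\in e_iN$, and write
$x=\sum_{e(\alpha)=i}\alpha x_\alpha$ with $x_\alpha\in P_{s(\alpha)}$. Since
$\pi(x)=0$, (m1) gives $\alpha\pi(x_\alpha)=0$ for each $\alpha$. By (m2) and
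the surjectivity of $\pi$, there are $y_{\alpha,p}\in P$ with
$$z_\alpha:=x_\alpha-\sum_{p\in K_\alpha}p\,y_{\alpha,p}\in N.$$
As $\alpha p=0$ for $p\in K_\alpha$, we get $x=\sum\alpha z_\alpha\in JN$. Thus
$N=JN$, and so $N=0$.
\end{proof}

\subsection{The dual version} For an arrow $\alpha$, let $L_\alpha$ be the set
of paths $q\notin I$ of positive length with $s(q)=e(\alpha)$ and
$q\alpha\in I$.

\begin{defn}[{\cite[Sect.~6]{ZX}}]
The category $\sepi(Q,I,\x)$ consists of the $\m$-modules $Y$ such that, for all
vertices $i$ and arrows $\alpha$,

{\rm (e1)} the map $(Y_\beta)\colon Y_i\to\bigoplus_{s(\beta)=i}Y_{e(\beta)}$
has image $\bigoplus_{s(\beta)=i}\Ima Y_\beta$;

{\rm (e2)} $\Ima Y_\alpha=\bigcap_{q\in L_\alpha}\Ker Y_q$;

{\rm (e3)} $\Ker_i(Y)\in\x$.
\end{defn}

\begin{lem}\label{inj}
A $B$-module $Y$ satisfies {\rm (e1)} and {\rm (e2)} if and only if it is
injective. Moreover, $\D\sepi(Q,I,\x)=\smon(Q^{op},I^{op},\D\x)$.
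\end{lem}

\begin{proof}
The dual $\D Y$ is a representation of $(Q^{op},I^{op})$, with the transposed
maps. Condition (e1) says that the rank of the column $(Y_\beta)$ is the sum of
the ranks of its entries, and (m1) for $\D Y$ says the same of the transposed
row. Taking annihilators turns (e2) into (m2) for $\D Y$. So the first assertion
is Lemma \ref{proj} for $B^{op}$. The second follows, since
$\D\Ker_i(Y)\cong\cok_i(\D Y)$.
\end{proof}

\section{\bf Ringel-Schmidmeier-Simson equivalence}

Consider the Nakayama functor of $B$ and its right adjoint,
$$\nu:=\D B\otimes_B-,\qquad \nu^-:=\Hom_B(\D B,-).$$
By 1.5, they are also endofunctors of $\m$-mod. For $M\in\x$ and
$P\in\mathcal P(B)$, the $\m$-module $M\otimes P$ is projective over $B$, and
each $\cok_i(M\otimes P)$ is a direct sum of copies of $M$. So it lies in
$\smon(Q,I,\x)$.

\begin{defn}[{\cite[Def.~7.1]{ZX}}]
An equivalence $F\colon\smon(Q,I,\x)\to\sepi(Q,I,\x)$ is an {\rm RSS}
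equivalence if there are isomorphisms $F(M\otimes P)\cong M\otimes\nu P$,
natural in $M\in\x$ and $P\in\mathcal P(B)$. In particular,
$F(M\otimes P(i))\cong M\otimes I(i)$.
\end{defn}

\subsection{The existence of an RSS equivalence}

\begin{thm}\label{rss}
For every additive subcategory $\x$ of $A$-{\rm mod}, the functor
$$\nu\cong(A\otimes\D B)\otimes_\m-\ \cong\ \D\Hom_\m(-,\D A\otimes B)$$
is an {\rm RSS} equivalence $\smon(Q,I,\x)\cong\sepi(Q,I,\x)$, with
quasi-inverse $\nu^-$.
\end{thm}

\begin{proof}
{\bf Step 1.} The unit $\eta\colon{\rm Id}\to\nu^-\nu$ is bijective at $B$,
where it is the canonical map $B\to\End_B(\D B)$. The counit
$\nu\nu^-\to{\rm Id}$ is bijective at $\D B=\nu B$, where it is inverse to
$\nu(\eta_B)$. Hence $\nu$ and $\nu^-$ interchange projective and injective
$B$-modules, the unit is bijective on the former, and the counit on the latter.
On $\m$-modules the unit and counit are $A$-linear, by naturality. By Lemmas
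\ref{proj} and \ref{inj}, $\nu$ and $\nu^-$ are therefore quasi-inverse
equivalences between the $\m$-modules satisfying (m1), (m2) and those satisfying
(e1), (e2).

\vskip5pt
{\bf Step 2.} Consider the natural map
$$\Hom_B(S(i),\D B)\otimes_BX\lra\Hom_B(S(i),\D B\otimes_BX),\qquad
g\otimes x\longmapsto\big(t\mapsto g(t)\otimes x\big).$$
It is bijective for $X=B$, hence whenever ${}_BX$ is projective, and it is
$A$-linear when $X$ is a $\m$-module. Since $\Hom_B(S(i),\D B)\cong\D S(i)$ as
right $B$-modules, \eqref{top} and \eqref{soc} give an isomorphism of
$A$-modules
$$\cok_i(X)\cong\Ker_i(\nu X)$$
for each $\m$-module $X$ which is projective over $B$. So such an $X$ satisfies
(m3) if and only if $\nu X$ satisfies (e3), and the equivalence of Step 1
restricts to $\smon(Q,I,\x)\cong\sepi(Q,I,\x)$.

\vskip5pt
{\bf Step 3.} We have $\D B\otimes_B(M\otimes P)\cong M\otimes(\D B\otimes_BP)$,
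naturally in $M$ and $P$. So $\nu$ is an RSS equivalence. Finally,
$\D B\otimes_BX\cong(A\otimes\D B)\otimes_\m X$, and the dual of this module is
$\Hom_\m(X,\D A\otimes B)$ by adjunction.
\end{proof}

Acyclicity has not been used so far: Theorem \ref{rss} holds for any finite
quiver with an admissible ideal generated by paths.

\subsection{The case of a chain} Let $Q$ be $n\to n-1\to\cdots\to1$. For
$a\le b$, denote by $p_{a,b}$ the path from $b$ to $a$, and let $c(i)$ be the
least $a$ with $p_{a,i}\notin I$. Then $c(i)\le c(i+1)\le i$ for $i<n$. Put
$X_{n+1}:=0$ and $p_{a,n+1}:=0$.

\begin{prop}\label{chain}
There are natural isomorphisms $(\nu X)_i\cong\Coker(X_{i+1}\to X_{c(i)})$,
under which $(\nu X)_{i+1}\to(\nu X)_i$ is induced by
$X_{c(i+1)}\to X_{c(i)}$.
\end{prop}

\begin{proof}
The right module $e_i\D B=\D(Be_i)$ has the dual basis $p_{a,i}^*$, where
$c(i)\le a\le i$. Put $g_i:=p^*_{c(i),i}$. Then $g_i\,p_{c(i),a}$ is $p_{a,i}^*$
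for $a\le i$, and is zero for $a>i$. Hence
$e_i\D B=g_iB\cong e_{c(i)}B/p_{c(i),i+1}B$. Moreover,
$p_{i,i+1}\,g_{i+1}=p^*_{c(i+1),i}=g_i\,p_{c(i),c(i+1)}$. Now apply
$-\otimes_BX$.
\end{proof}

In the notation of \cite[7.3]{ZX}, the minimal relations are the paths
$p_{v_j,u_j+1}$. Thus $c(i)=v_j+1$ for $u_j<i\le u_{j+1}$, and the map
$X_{i+1}\to X_{c(i)}$ is zero for $i=u_{j+1}$. So Proposition \ref{chain} gives
exactly the formulas (7.5) and (7.6) of \cite{ZX}. The functor defined by them
is therefore $\nu$, and Theorem \ref{rss} contains \cite[Thm.~7.5]{ZX} as well.

\section{\bf Filtration interpretation}

In Sections 4 and 5, $\x$ is extension-closed and $\sS:=\smon(Q,I,\x)$. Number
the vertices $1,\dots,n$ so that $s(\alpha)>e(\alpha)$ for all arrows $\alpha$.

\begin{lem}\label{exact}
$(1)$ The category $\sS$ is extension-closed. The functors $\cok_i$ and $\nu$
preserve short exact sequences in $\sS$, and $\nu^-$ preserves those in
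$\sepi(Q,I,\x)$.

$(2)$ If $X\in\sS$, then $L\otimes_BX\in\x$ for each right $B$-module $L$. In
particular, the $A$-modules $X$, $X_i$ and $e_iJX$ lie in $\x$.
\end{lem}

\begin{proof}
(1) A short exact sequence of $\m$-modules splits over $B$ if its last term is
projective over $B$, or its first term is injective over $B$. It then stays
exact under $\cok_i$, $\nu$ and $\nu^-$. The assertions follow from Lemmas
\ref{proj} and \ref{inj}.

(2) Since $-\otimes_BX$ is exact, a composition series of $L$ gives a filtration
of $L\otimes_BX$ whose factors have the form $\cok_j(X)$. For the last
statement take $L=B$, $e_iB$ and $e_iJ$.
\end{proof}

Let ${\rm Fil}(\x\otimes\mathcal P(B))$ be the category of $\m$-modules having a
finite filtration with factors $M\otimes P$, where $M\in\x$ and
$P\in\mathcal P(B)$.

\begin{thm}[{\cite[Thm.~4.1]{ZX}}]\label{filt}
We have $\smon(Q,I,\x)={\rm Fil}(\x\otimes\mathcal P(B))$.
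\end{thm}

\begin{proof}
The inclusion $\supseteq$ follows from Lemma \ref{exact}(1). For a $B$-module
$X$, put $X^j:=\sum_{l\ge j}BX_l$, so that
$X=X^1\supseteq\cdots\supseteq X^{n+1}=0$. An arrow ending at $j$ has its image
in $X^{j+1}$, so there is a natural map
$$\cok_j(X)\otimes P(j)\lra X^j/X^{j+1},\qquad
\bar x\otimes b\longmapsto bx+X^{j+1}.$$
For $X=P(v)$ it is bijective: both sides vanish if $j\ne v$, and it is the
identity of $P(v)$ if $j=v$. So it is bijective whenever ${}_BX$ is projective.
For $X\in\sS$, the $X^j$ are $\m$-submodules and these maps are
$\m$-isomorphisms. This is the required filtration.
\end{proof}

\section{\bf Frobenius subcategories}

Both $\x$ and $\sS$ are exact categories, with the short exact sequences
inherited from the module categories. We call a surjection in $\x$ (resp. $\sS$)
{\it admissible} if its kernel lies in $\x$ (resp. $\sS$). The RSS equivalence
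reduces the study of injective objects to that of projective objects.

\begin{prop}[cf. {\cite[Cor.~4.2]{ZX}}]\label{enough}
$(1)$ The category $\sS$ has enough projective objects if and only if $\x$ does.
In that case the projective objects of $\sS$ are the modules
$\bigoplus_iM_i\otimes P(i)$ with all $M_i$ projective in $\x$.

$(2)$ The same holds with ``injective'' in place of ``projective''.
\end{prop}

\begin{proof}
(1) We have $\Hom_\m(M\otimes P(i),X)\cong\Hom_A(M,X_i)$, and $X\mapsto X_i$ is
an exact functor $\sS\to\x$ by Lemma \ref{exact}(2). So $M\otimes P(i)$ is
projective in $\sS$ if $M$ is projective in $\x$.

Suppose that $\x$ has enough projective objects, and let $X\in\sS$. Choose
admissible surjections $\pi_i\colon M_i\to\cok_i(X)$ with $M_i$ projective in
$\x$. The surjection $X_i\to\cok_i(X)$ has kernel $e_iJX\in\x$, so $\pi_i$ lifts
to $X_i$. The lifts define a $\m$-map
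$$f\colon\bigoplus_iM_i\otimes P(i)\lra X\qquad\mbox{with}\qquad
\cok_i(f)=\pi_i.$$
It is surjective by Nakayama's lemma, and so it splits over $B$. Hence $\Ker f$
is projective over $B$, and $\cok_i(\Ker f)\cong\Ker\pi_i\in\x$. Thus $f$ is
admissible, and $\sS$ has enough projective objects. If $X$ is projective in
$\sS$, then $f$ and hence each $\pi_i$ splits, so $\cok_i(X)$ is projective in
$\x$. We may then take all $\pi_i$ to be identities. Now $\Ker f$ has zero top,
so $f$ is an isomorphism.

Conversely, suppose that $\sS$ has enough projective objects. As $1$ is a sink,
$P(1)=S(1)$, and so $\Hom_A(\cok_1(X),M)\cong\Hom_\m(X,M\otimes P(1))$. Thus the
exact functor $\cok_1\colon\sS\to\x$ has an exact right adjoint, and therefore
preserves projective objects. For $M\in\x$, take an admissible surjection from a
projective object of $\sS$ onto $M\otimes P(1)$. Applying $\cok_1$ gives an
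admissible surjection from a projective object of $\x$ onto $M$.

(2) By Theorem \ref{rss} and Lemmas \ref{inj} and \ref{exact}(1), the functor
$\D\nu\colon\sS\to\smon(Q^{op},I^{op},\D\x)$ is a duality of exact categories.
It sends $M\otimes P(i)$ to $\D M\otimes e_iB$. Apply (1) to $(Q^{op},I^{op})$
and $\D\x$.
\end{proof}

\begin{cor}[{\cite[Cor.~5.2]{ZX}}]\label{frob}
The exact category $\smon(Q,I,\x)$ is Frobenius if and only if $\x$ is
Frobenius.
\end{cor}

\begin{proof}
If either category is Frobenius, then both have enough projective and enough
injective objects, by Proposition \ref{enough}. Since $\cok_j$ recovers $M_j$
from $\bigoplus_iM_i\otimes P(i)$, the same proposition shows that the two
classes of objects coincide in $\sS$ exactly when they coincide in $\x$.
\end{proof}

\section{\bf Uniqueness of an RSS equivalence}

\begin{prop}
If $\x$ is extension-closed, then every {\rm RSS} equivalence
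$F\colon\smon(Q,I,\x)\to\sepi(Q,I,\x)$ is isomorphic to $\nu$.
\end{prop}

\begin{proof}
The autoequivalence $G:=\nu^-F$ of $\smon(Q,I,\x)$ satisfies
$G(M\otimes B)\cong M\otimes B$, naturally in $M\in\x$ and compatibly with the
right multiplications on $B$. So for $X\in\smon(Q,I,\x)$ we have
$$\Hom_A(M,X)\cong\Hom_\m(M\otimes B,X)\cong\Hom_\m(M\otimes B,GX)
\cong\Hom_A(M,GX),$$
naturally in $M$ and $X$. Right multiplication by $b\in B$ on $M\otimes B$
corresponds to the action of $b$ on $X$ and on $GX$, so the composite commutes
with these actions. By Lemma \ref{exact}(2), the $A$-modules $X$ and $GX$ lie in
$\x$. Yoneda's lemma in $\x$ now gives an $A$-isomorphism $X\cong GX$ which is
natural in $X$ and commutes with $B$. Hence $G\cong{\rm Id}$, that is,
$F\cong\nu$.
\end{proof}

The hypothesis on $\x$ cannot be omitted.

\begin{exm}\rm
Let $A=k[x,y]/(x,y)^2$, let $\x$ be the category of semisimple $A$-modules, and
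let $Q$ be $2\to1$. Twisting by the automorphism of $A$ that interchanges $x$
and $y$ is an autoequivalence $G$ of $\smon(Q,0,\x)$ which is the identity on
$\x\otimes\mathcal P(B)$. So $\nu G$ is an RSS equivalence. However, $G$ sends
the socle inclusion $k\hookrightarrow A/(x)$ to the socle inclusion
$k\hookrightarrow A/(y)$, and $A/(x)\not\cong A/(y)$. Thus
$\nu G\not\cong\nu$.
\end{exm}

\end{document}
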